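\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand\dfn[1]{{\bfseries\itshape #1\/}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\op{^{\mathrm{op}}}
\newcommand\Pos{\mathbf{Pos}}
\newcommand\Set{\mathbf{Set}}
\newcommand\ev{\mathrm{ev}}
\newcommand\im{\operatorname{im}}
\newcommand\tru{\mathsf{tt}}
\newcommand\ple[1]{\langle #1\rangle}
\newcommand\cmp[1]{\{#1\}}
\newcommand\entail[2]{\noindent\mbox{#1$\Rightarrow$#2}}

\title{Quotient completions which are quasitoposes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of M.E.~Maietti, F.~Pasquali and
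G.~Rosolini which characterises the elementary quotient completions that are
quasitoposes. A single criterion for representability produces comprehension,
the classifier, and the exponentials in every slice. All finite colimits are
then obtained at once by double dualisation. The argument needs no monadicity
or adjoint lifting theorem, and it builds the quasitopos structure without
disjunction or existential quantification.
\end{abstract}

\section{Introduction}

The elementary quotient completion of \cite{MRa,MRb} adds quotients of
equivalence relations to a doctrine in the sense of F.W.~Lawvere \cite{Law}.
For categories with finite products it includes the exact completion of
\cite{CV}, and it also yields non-exact categories, such as those of
assemblies and of equilogical spaces.

The main theorem of Maietti, Pasquali and Rosolini \cite[Theorem~8.1]{MPR}
determines, in terms of the projective objects, when such a completion is the
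doctrine of strong subobjects of a quasitopos. It extends results on exact
completions by Carboni and Rosolini \cite{CR}, Emmenegger \cite{Emm}, and Menni
\cite{Men}. We reprove it in full as Theorem~\ref{main} in \S\ref{when}.

The proof in \cite{MPR} develops a separate theory for each part of the
structure. Exponentials are built for projective exponents, then for arbitrary
exponents, then in slices over projectives, and are finally carried to all
slices by monadic descent and an adjoint lifting theorem. The necessity of the
logical hypotheses for local cartesian closure goes through topologies on
doctrines. Coproducts come from a study of distributive doctrines, and
coequalisers from an internal construction of generated equivalence relations.

Two observations replace those developments.
\begin{itemize}
\item Weak comprehension, a generic predicate and relative weak exponentials
are conditions of one kind: each gives some functor an element which is
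generic for the projectives. Such a functor is representable if it respects
quotients and its equality is expressed by a predicate
(Theorem~\ref{rep}). This applies directly to exponentials in an arbitrary
slice, so nothing has to be carried from one slice to another.
\item If $\Omega$ is the classifier, the colimit of a finite diagram $(X_i)$ is
the image in $\Omega^{\lim\Omega^{X_i}}$ of a coproduct of projectives covering
the $X_i$ (Proposition~\ref{colim}).
\end{itemize}

Both have precedents. Representing a functor on an exact completion from its
values on projectives goes back to Robinson and Rosolini
\cite[Lemma~5.1]{RR} and Menni \cite[Lemma~3.7]{Men}. That connection is noted
in \cite[Remark~6.4]{MPR}, and the passage from weak to strict representations
is a theme of \cite[\S6]{MRb}. Theorem~\ref{rep} is a form of this idea for
doctrines. Once unwound, it gives the classifier of \cite[Theorem~7.3]{MPR} and
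the familiar exponential of setoids, a subquotient of a weak exponential.
Exponentials in the slices are constructed explicitly in \cite{MPRlcc}, and a
related construction for higher exact completions appears in \cite{Mar}. The
use of power objects to obtain colimits is due, for toposes, to Mikkelsen
\cite{Mik} and Par\'e \cite{Par}. The contribution here is to derive the whole
theorem from these two ideas. We assume only the construction of the completion
and basic facts about locally cartesian closed categories.

In \S\ref{eqc} we fix the terminology, and in \S\ref{repr} we prove the
criterion. It is applied in \S\ref{compr} and \S\ref{lcc}. Colimits and strong
monos are treated in \S\ref{colimits}.

\section{Doctrines and their quotient completion}\label{eqc}

Our terminology is that of \cite{MPR}. A \dfn{primary doctrine} is a functor
$E\colon\cA\op\to\Pos$ on a category with finite products, whose fibres have
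finite meets preserved by each reindexing $f^*$. Elements of the fibres are
\dfn{predicates}. We say that an arrow $f$ \dfn{satisfies} $\alpha$ when
$f^*\alpha=\top$. The doctrine is \dfn{elementary} if every object $A$ has an
equality predicate $\delta$ on $A\times A$ which is reflexive, substitutive and
compatible with products. It has \dfn{comprehensive diagonals} if $f=g$
whenever $\ple{f,g}$ satisfies $\delta$.

The doctrine is \dfn{implicational}, \dfn{universal}, \dfn{existential} or
\dfn{disjunctive} if it has, respectively, $\Rightarrow$, $\forall$, $\exists$
with Frobenius reciprocity, or distributive finite joins. As in \cite{Pit},
these operations commute with reindexing. An elementary doctrine with all four
is \dfn{first-order} (f.o.). A disjunctive doctrine is \dfn{disjunctive
distributive} (d.d.) if its base is a distributive category and it takes finite
coproducts to products of posets. A \dfn{generic predicate} is one of which
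every predicate is a reindexing.

A \dfn{weak comprehending arrow} for $\alpha$ is an arrow which satisfies
$\alpha$, and through which every arrow satisfying $\alpha$ factors. If the
factorisations are unique, it is a \dfn{comprehending arrow}, written
$\cmp\alpha$. (Weak) comprehension is \dfn{full} if $\alpha\le\beta$ whenever a
(weak) comprehending arrow for $\alpha$ satisfies $\beta$. An elementary
doctrine with comprehensive diagonals is \dfn{variational} if it has full weak
comprehension, and \dfn{m-variational} if it has full comprehension.

The \dfn{elementary quotient completion} (e.q.c.) of an elementary doctrine $E$
is the following elementary doctrine $Q\colon\cC\op\to\Pos$, see \cite{MRb}.
An object of $\cC$ is a pair $(A,\rho)$, where $\rho$ is an $E$-equivalence
relation on $A$. An arrow $(A,\rho)\to(A',\sigma)$ is represented by
$f\colon A\to A'$ with $\rho\le(f\times f)^*\sigma$, and $f$ is identified with
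$g$ when $\ple{f,g}$ satisfies $\sigma$. The fibre $Q(A,\rho)$ consists of the
$\rho$-\dfn{stable} predicates on $A$, those with
$\alpha(a)\wedge\rho(a,a')\vdash\alpha(a')$. Finite products, meets and
reindexing are computed in $E$, and equality on $(A,\rho)$ is $\rho$.

Three properties can be read off the construction.
\begin{enumerate}[(Q1)]
\item $Q$ has comprehensive diagonals.
\item A $Q$-equivalence relation $\tau$ on $X=(A,\rho)$ has a \dfn{quotient}
$q\colon X\to X/\tau=(A,\tau)$, represented by the identity. One has
$\tau=(q\times q)^*\delta$, and every $g$ with $\tau\le(g\times g)^*\delta$
factors uniquely through $q$. The map $q^*$ is the inclusion of the
$\tau$-stable predicates in $Q(X)$.
\item Call an object \dfn{projective} if arrows out of it lift along all
quotients. Each $(A,\delta)$ is projective, since a representative of an arrow
also represents a lifting. Each $X=(A,\rho)$ is the codomain of a quotient
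$p_X\colon(A,\delta)\to X$. So the projectives are the retracts of the objects
$(A,\delta)$, and they are closed under finite products.
\end{enumerate}

From now on $Q\colon\cC\op\to\Pos$ is the e.q.c.\ of $E$, the category $\cB$ is
the full subcategory of $\cC$ on the projectives, and $P$ is the restriction of
$Q$ to $\cB$.

A \dfn{point} of $X$ is an arrow $D\to X$ with $D$ projective. Points that are
compared are understood to have the same domain. A \dfn{cover} is an arrow
through which every point of its codomain factors. Quotients are covers, and a
pullback of a cover is a cover. Since $p_X$ is an epic point, arrows which
agree on points are equal, and an arrow which is injective on points is monic.
Since $p_X$ factors through every cover $e$ of $X$, a cover is epic and $e^*$
reflects the order.

\section{A characterisation for representable functors}\label{repr}

Full weak comprehension allows us to check entailments, and to define arrows,
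on points.

\begin{lem}\label{points}
Suppose $P$ is variational. Then the following hold:
\begin{enumerate}[{\rm(i)}]
\item If every point of $X$ which satisfies $\alpha$ also satisfies $\beta$,
then $\alpha\le\beta$.
\item Let $e\colon X\to Y$ be a cover and $g\colon X\to Z$ an arrow. If
$gx=gx'$ for all points $x,x'$ with $ex=ex'$, then $g$ factors uniquely through
$e$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $c$ be a weak comprehending arrow for $p_X^*\alpha$ in $P$. The point
$p_Xc$ satisfies $\alpha$, hence $\beta$. By fullness
$p_X^*\alpha\le p_X^*\beta$, so $\alpha\le\beta$.

(ii) Write $p=p_Y=es$. If $pb=pb'$ for points $b,b'$, then $gsb=gsb'$. By (i),
$(p\times p)^*\delta\le(gs\times gs)^*\delta$, so $gs=hp$ for some $h$. Given a
point $x$ of $X$, choose $b$ with $ex=pb=esb$. Then $gx=gsb=hpb=hex$. Thus
$g=he$, and $h$ is unique because $e$ is epic.
\end{proof}

For a functor $F\colon\cC\op\to\Set$ write $t\cdot f$ for $F(f)(t)$. An element
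$u\in F(W)$ is \dfn{generic} if every element of $F(D)$, for $D$ projective, is
$u\cdot w$ for some point $w\colon D\to W$.

\begin{thm}\label{rep}
Suppose $P$ is variational, and let $F\colon\cC\op\to\Set$ be a functor. Then
the following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $F$ is representable.
\item $F$ has the following properties:
\begin{enumerate}[{\rm(R1)}]
\item if $q\colon X\to Y$ is a quotient and $t\in F(X)$ is such that
$t\cdot x=t\cdot x'$ for all points with $qx=qx'$, then $t=t'\cdot q$ for a
unique $t'\in F(Y)$;
\item there is a generic element $u\in F(W)$;
\item for that element, some predicate $\rho$ on $W\times W$ is satisfied by
exactly those points $\ple{w,w'}$ with $u\cdot w=u\cdot w'$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
\entail{(i)}{(ii)} Lemma~\ref{points}(ii) gives (R1). Take for $u$ a universal
element, and for $\rho$ the equality.

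\entail{(ii)}{(i)} By Lemma~\ref{points}(i), $\rho$ is an equivalence relation.
Let $q\colon W\to R$ be its quotient, so that $qw=qw'$ if and only if
$u\cdot w=u\cdot w'$, for points $w,w'$. By (R1), $u=v\cdot q$ for some
$v\in F(R)$. Since $q$ is a cover and $u$ is generic, the function
$r\mapsto v\cdot r$ is a bijection $\cC(D,R)\to F(D)$ for every projective $D$.

Now let $t\in F(Z)$ with $Z$ arbitrary, and put $p=p_Z$. There is a unique
point $r$ with $v\cdot r=t\cdot p$. If $px=px'$, then $v\cdot rx=v\cdot rx'$,
so $rx=rx'$. By Lemma~\ref{points}(ii) there is a unique $f\colon Z\to R$ with
$fp=r$. As $F(p)$ is injective by (R1), the equations $fp=r$ and $v\cdot f=t$
are equivalent. So $v$ is a universal element.
\end{proof}

\section{Comprehension and predicate classifier}\label{compr}

The first two applications of the criterion are direct.

\begin{prp}\label{lim}
If $P$ is variational, then $Q$ is m-variational and $\cC$ has finite limits.
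\end{prp}

\begin{proof}
Given a predicate $\alpha$ on $X$, let $F(Z)$ be the set of arrows $Z\to X$
which satisfy $\alpha$. Property (R1) follows from Lemma~\ref{points}(ii) and
the injectivity of $q^*$. If $c$ is a weak comprehending arrow for
$p_X^*\alpha$ in $P$, then $u=p_Xc$ is generic, because $p_X$ is a cover. For
(R3) take $(u\times u)^*\delta$. A universal element of $F$ is a comprehending
arrow for $\alpha$, and fullness follows from Lemma~\ref{points}(i). The
equaliser of $f$ and $g$ is $\cmp{\ple{f,g}^*\delta}$.
\end{proof}

\begin{prp}\label{class}
Suppose $P$ is variational and implicational, with a generic predicate. Then
the underlying set-valued functor of $Q$ is represented by an object $\Omega$,
and there is an arrow $\tru\colon1\to\Omega$ which classifies the comprehending
arrows.
\end{prp}

\begin{proof}
Let $q$ be the quotient of $\tau$. A predicate as in the hypothesis of (R1) is
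$\tau$-stable by Lemma~\ref{points}(i), so (Q2) gives (R1). The generic
predicate $u$ of $P$ gives (R2), and the formula $u(w)\Leftrightarrow u(w')$
gives (R3).

Write $\chi_\alpha\colon X\to\Omega$ for the arrow corresponding to
$\alpha\in Q(X)$, and let $\tru$ correspond to $\top\in Q(1)$. An arrow $f$
satisfies $\alpha$ exactly when $\chi_\alpha f$ factors through $\tru$. So
$\cmp\alpha$ is the pullback of $\tru$ along $\chi_\alpha$. By fullness, that
pullback determines $\alpha$, hence $\chi_\alpha$.
\end{proof}

\section{Exponentials in the slices}\label{lcc}

Suppose $\cC$ has pullbacks, and let $B$ be projective. Following
\cite[Definition~6.1]{MPR}, the inclusion $\cB/B\to\cC/B$ \dfn{produces enough
relative weak exponentials} if, for every $A$ in $\cB/B$ and $Y$ in $\cC/B$,
there are $W$ in $\cB/B$ and $\ev\colon A\times_BW\to Y$ over $B$ with the
following property. Every arrow $A\times_BD\to Y$ over $B$, with $D$ in
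$\cB/B$, is $\ev(1\times w)$ for some $w\colon D\to W$ over $B$.

The universal quantifier of $P$ enters the construction only through the next
lemma.

\begin{lem}\label{all}
Suppose $P$ is variational, implicational and universal. For every
$k\colon V\to W$ in $\cC$ and $\alpha\in Q(V)$ there is
$\forall_k\alpha\in Q(W)$ such that an arrow $w\colon Z\to W$ satisfies
$\forall_k\alpha$ if and only if the projection $V\times_WZ\to V$ satisfies
$\alpha$.
\end{lem}

\begin{proof}
Let $V=(A,\rho)$ and $W=(A',\sigma)$, and use the same letters for arrows and
their representatives. Since $E$ is the restriction of $P$ along
$A\mapsto(A,\delta)$, it is implicational and universal. Put
\[(\forall_k\alpha)(a')\;=\;\forall_{a:A}\,
\bigl(\sigma(ka,a')\Rightarrow\alpha(a)\bigr).\]
This is $\sigma$-stable because $\sigma$ is symmetric and transitive. It is
satisfied by $w$ exactly when $\sigma(ka,wz)\vdash\alpha(a)$, that is, when
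$(k\times w)^*\delta\le\mathrm{pr}_1^*\alpha$ in $Q(V\times Z)$. The
comprehending arrow of the left-hand side is $V\times_WZ\to V\times Z$, so the
claim follows from fullness.
\end{proof}

\begin{prp}\label{exp}
Suppose $P$ is variational, implicational and universal, and that
$\cB/B\to\cC/B$ produces enough relative weak exponentials for every projective
$B$. Then $\cC$ is locally cartesian closed.
\end{prp}

\begin{proof}
Let $X$ and $Y$ be objects over an arbitrary object $I$. Let $F(Z)$ be the set
of pairs $(z,h)$, where $z\colon Z\to I$ and $h\colon X\times_IZ\to Y$ is an
arrow over $I$. Put $(z,h)\cdot f=(zf,h(1\times f))$. A representation of $F$
is the same as an exponential of $Y$ by $X$ in $\cC/I$. We check the conditions
of Theorem~\ref{rep}.

(R1) Let $q\colon Z\to Z'$ and $(z,h)$ be as in the hypothesis. By
Lemma~\ref{points}(ii), $z$ factors uniquely through $q$. The pullback
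$1\times q\colon X\times_IZ\to X\times_IZ'$ of $q$ is a cover. Two points which
it identifies have the form $\ple{x,d}$ and $\ple{x,d'}$ with $qd=qd'$. Then
$h(1\times d)=h(1\times d')$ by hypothesis, so $h\ple{x,d}=h\ple{x,d'}$. Hence
$h$ factors uniquely through $1\times q$, necessarily by an arrow over $I$.

(R2) Choose covers $B\to I$ and $a\colon A\to X\times_IB$ with $B$ and $A$
projective, and let $r_1,r_2\colon K\to A$ be the kernel pair of $a$. For $Z$
over $B$, pulling back $a$ gives a cover
\[a_Z\colon A\times_BZ\to X\times_IZ,\]
natural in $Z$, whose kernel pair is $r_1\times1,\ r_2\times1$. A relative weak
exponential for $A$ and $Y\times_IB$ gives an object $W_0$ over $B$ and an
arrow $\ev\colon A\times_BW_0\to Y$ over $I$. Write $\ev_w=\ev(1\times w)$ for
$w\colon Z\to W_0$. With $k\colon K\times_BW_0\to W_0$ the projection, put
\[\varphi=\forall_k\bigl(\ple{\ev(r_1\times1),\ev(r_2\times1)}^*\delta\bigr).\]
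By Lemma~\ref{all}, $w$ satisfies $\varphi$ exactly when $\ev_w$ coequalises
the kernel pair of $a_Z$. By Lemma~\ref{points}(ii), this happens exactly when
$\ev_w$ factors through $a_Z$. In particular, for
$c=\cmp\varphi\colon W\to W_0$ we have $\ev_c=u\,a_W$ for an arrow
$u\colon X\times_IW\to Y$ over $I$.

The resulting element of $F(W)$ is generic. Indeed, given $(z,h)\in F(D)$ with
$D$ projective, lift $z$ to $D\to B$ and choose $w\colon D\to W_0$ over $B$
with $\ev_w=h\,a_D$. Then $w$ satisfies $\varphi$, so $w=cw'$ for some $w'$,
which lies over $z$. We have
\[u(1\times w')\,a_D=\ev_c(1\times w')=\ev_w=h\,a_D,\]
and so $u(1\times w')=h$.

(R3) Consider any $(z,u)\in F(W)$. Let
$l\colon X\times_IW\times_IW\to W\times W$ be the projection, and let
$u_1,u_2\colon X\times_IW\times_IW\to Y$ be the two arrows induced by $u$. Take
\[\rho=(z\times z)^*\delta\wedge\forall_l\bigl(\ple{u_1,u_2}^*\delta\bigr).\]
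A point $\ple{w,w'}\colon D\to W\times W$ satisfies the first conjunct when
$zw=zw'$. In that case the pullback of $l$ along it has domain $X\times_ID$. So
by Lemma~\ref{all} it satisfies the second exactly when
$u(1\times w)=u(1\times w')$.
\end{proof}

\section{Finite colimits and strong monos}\label{colimits}

Coproducts of projectives are the only colimits that have to be assumed.

\begin{lem}\label{sum}
If $P$ is variational, then a finite coproduct $(\iota_i\colon B_i\to S)$ in
$\cB$ is also a coproduct in $\cC$.
\end{lem}

\begin{proof}
Any family $B_i\to Z$ lifts along $p_Z$ to a family in $\cB$, and therefore
extends to $S$. Suppose $g,h\colon S\to Z$ agree on the $\iota_i$, and let
$j\colon M\to S$ be their equaliser. The $\iota_i$ factor through $j$, and
extending the factors gives $t\colon S\to M$ with $jt\iota_i=\iota_i$. Since
$jt$ is an arrow of $\cB$, it is the identity. So $g=h$.
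\end{proof}

\begin{prp}\label{colim}
Suppose $P$ is variational, $\cC$ is cartesian closed, and $Q$ is represented
by $\Omega$. If $\cB$ has finite coproducts, then $\cC$ has finite colimits.
\end{prp}

\begin{proof}
For every $Z$, the transpose $s\colon Z\to\Omega^Z$ of $\chi_\delta$ is monic.
Indeed, $sz=sz'$ means that $(z\times1)^*\delta=(z'\times1)^*\delta$, and
reindexing along $\ple{1,z'}$ shows that $\ple{z,z'}$ satisfies $\delta$.

Let $(X_i)$ be a finite diagram, possibly empty, and put
$L=\lim_i\Omega^{X_i}$. By transposition, arrows $Z\to L$ correspond to cocones
$(X_i\to\Omega^Z)$, naturally in $Z$. Let $(e_i\colon X_i\to\Omega^L)$
correspond to the identity of $L$. Then every cocone with vertex $\Omega^Z$ has
the form $(\Omega^ke_i)$ for some $k\colon Z\to L$.

Choose covers $p_i\colon B_i\to X_i$ with $B_i$ projective, and let
$(\iota_i\colon B_i\to S)$ be their coproduct, as in Lemma~\ref{sum}. Define
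$e\colon S\to\Omega^L$ by $e\iota_i=e_ip_i$. Let $q\colon S\to C$ be the
quotient of $(e\times e)^*\delta$, and write $e=mq$. The arrow $m$ is injective
on points, hence monic. Since $mq\iota_i=e_ip_i$, Lemma~\ref{points}(ii) gives
arrows $c_i$ which make the diagram
\[\xymatrix{B_i\ar[r]^{\iota_i}\ar[d]_{p_i}&S\ar[d]_{q}\ar[rd]^{e}\\
X_i\ar[r]_{c_i}&C\ar[r]_{m}&\Omega^L}\]
commute. Then $mc_i=e_i$, so the $c_i$ form a cocone. They are jointly epic
because the $q\iota_i$ are.

Given a cocone $(h_i\colon X_i\to Z)$, define $h\colon S\to Z$ by
$h\iota_i=h_ip_i$, and choose $k$ with $sh_i=\Omega^ke_i$. Then
$sh=\Omega^kmq$. Since $s$ is monic, Lemma~\ref{points}(ii) gives $h=h'q$. So
$h'c_ip_i=h_ip_i$, and $h'c_i=h_i$. Thus $(c_i)$ is a colimit.
\end{proof}

A mono is \dfn{strong} if it is right orthogonal to all epis. Every regular
mono is strong.

\begin{prp}\label{strong}
Suppose $P$ is variational, implicational and universal, with a generic
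predicate, and $\cC$ has pushouts. Then the comprehending arrows of $Q$ are
exactly the strong monos.
\end{prp}

\begin{proof}
A comprehending arrow is a pullback of the split mono $\tru$, so it is regular.
Conversely, factor a strong mono $m$ as $ce$, where $c$ is the equaliser of the
cokernel pair of $m$. Equalisers are comprehending arrows, so it is enough to
show that $e$ is iso. Since $m$ is strong, it is enough that $e$ be epic.

Any two arrows equalised by $m$ are equalised by $c$. Applying this to
$\chi_\gamma$ and $\chi_\top$ shows that $c$ satisfies every predicate $\gamma$
which $m$ satisfies. Now suppose $ge=he$, and put
$\gamma=\forall_c(\ple{g,h}^*\delta)$. Since $c$ is monic, Lemma~\ref{all} says
that an arrow $cx$ satisfies $\gamma$ exactly when $gx=hx$. So $m=ce$ satisfies
$\gamma$. Hence $c$ does, and $g=h$.
\end{proof}

\section{When the completion is a quasitopos}\label{when}

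A \dfn{quasitopos} is a locally cartesian closed category with finite limits,
finite colimits and a classifier of strong monos. The equivalence of (a) and
(b) below is \cite[Theorem~8.1]{MPR}. Condition (c) records what the proof
uses. That it suffices is in line with the definability of $\exists$ and $\vee$
in a tripos \cite{HJP}, and with \cite[Proposition~7.2]{MPR}. The pullbacks
needed to state (iv) exist by (iii) and Proposition~\ref{lim}.

\begin{thm}\label{main}
Let $Q\colon\cC\op\to\Pos$ be an e.q.c., and let $P$ be its restriction to the
full subcategory $\cB$ of projectives. Then the following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $\cC$ is a quasitopos, and $Q$ is the m-variational doctrine of its
strong subobjects.
\item $P$ has the following properties:
\begin{enumerate}[{\rm(i)}]
\item $P$ is f.o.\ and d.d.;
\item $P$ has a generic predicate;
\item $P$ is variational;
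\item for every $B$ in $\cB$, the inclusion $\cB/B\to\cC/B$ produces enough
relative weak exponentials.
\end{enumerate}
\item $P$ is implicational and universal, $\cB$ has finite coproducts, and
{\rm(ii)--(iv)} hold.
\end{enumerate}
\end{thm}

\begin{proof}
\entail{(b)}{(c)} This holds by definition.

\entail{(c)}{(a)} By Proposition~\ref{lim}, $\cC$ has finite limits and $Q$ is
m-variational. So $\alpha\mapsto\cmp\alpha$ identifies $Q$ with the doctrine of
subobjects given by comprehending arrows. These have a classifier by
Proposition~\ref{class}. The category $\cC$ is locally cartesian closed by
Proposition~\ref{exp} and has finite colimits by Proposition~\ref{colim}. The
comprehending arrows are the strong monos by Proposition~\ref{strong}.

\entail{(a)}{(b)} If a functor has a universal element $v\in F(R)$, then
$v\cdot p_R$ is a generic element over a projective. Applied to the classifier,
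to comprehending arrows, and to exponentials in $\cC/B$, this gives a generic
predicate, weak comprehension, and relative weak exponentials. Weak
comprehension is full because comprehension in $Q$ is full and $p_R^*$ is
injective. Together with (Q1), this proves (ii)--(iv).

For (i), we first recall why $Q$ is first-order. Strong monos are pullbacks of
the split mono $\tru$, so they are exactly the regular monos. Thus $Q(X)$
consists of the regular subobjects of the terminal object of $\cC/X$. The right
adjoint $\Pi_f$ to pullback along $f$ preserves limits, so it restricts to a
right adjoint $\forall_f$ of $f^*$. Implication is given by
$(\alpha\Rightarrow\beta)=\forall_{\cmp\alpha}\cmp\alpha^*\beta$. Both
operations commute with reindexing, by the Beck--Chevalley condition for $\Pi$.

The equaliser $\im f$ of the cokernel pair of $f$ is the least regular
subobject through which $f$ factors. So $\exists_f\alpha=\im(f\cmp\alpha)$, and
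the join of finitely many $\alpha_i$ is $\im$ of the copairing of the
$\cmp{\alpha_i}$. These operations commute with reindexing, since pullback
functors preserve finite limits and colimits. Frobenius reciprocity and
distributivity of the fibres follow from the presence of stable implications.
So $Q$ is first-order, and hence so is $P$, because $\cB$ is closed under
finite products.

Finally, a finite coproduct of projectives is projective. So $\cB$ is closed
under finite products and coproducts in the cartesian closed category $\cC$,
and is therefore distributive. As $Q$ is representable, the canonical map
$Q(\coprod_iB_i)\to\prod_iQ(B_i)$ is a bijection. It preserves meets, so it is
an isomorphism of posets. Thus $P$ is d.d.
\end{proof}

The arithmetic case, for which see \cite[Corollary~8.4]{MPR}, follows by the
argument of Lemma~\ref{sum}.

\begin{cor}
Under the conditions of Theorem~\ref{main}, the quasitopos $\cC$ has a natural
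numbers object if and only if $\cB$ has one.
\end{cor}

\begin{proof}
Call a diagram $1\to Z\to Z$ an algebra. Since $1$ and the domain of $p_Z$ are
projective, the structure of an algebra lifts along $p_Z$, making $p_Z$ a
homomorphism. So an initial algebra in $\cC$ is a retract of a projective, and
lies in $\cB$. Conversely, an initial algebra $N$ in $\cB$ maps to every
algebra in $\cC$. In particular it maps to the equaliser $M$ of any two
homomorphisms out of $N$. The composite $N\to M\to N$ is the identity, so the
two homomorphisms are equal.
\end{proof}

\section{Conclusions}

The characterisation of \cite{MPR} rests on one representability criterion and
one construction of colimits. The proof also shows where each hypothesis acts.
Full weak comprehension lets one argue on points. Implication and universal
quantification express when two predicates, or two fibrewise maps, are equal.
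Coproducts of projectives supply the object of which a colimit is a quotient.
The rest of the first-order distributive structure is a consequence.

\end{document}
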